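\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{General Position Does Not Detect 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edwards proved that a cell-like map from a manifold of dimension at least 5 onto an ANR is approximable by homeomorphisms as soon as 2-discs in the ANR can be put in general position. We show that the corresponding statement in dimension 4 is false. Every closed connected PL 4-manifold $M$ has a cell-like image $Q$, singular only on a compact 0-dimensional set, with the following two features. Every map of a finite 2-complex into $Q$ can be approximated by one which has exactly the singularities of a general position map into $M$, and yet $Q$ is not a manifold. The same construction shows that in dimensions $\geq 5$ the disjoint disc property cannot be weakened so as to allow finitely many intersection points. The construction is elementary. It rests on the contractibility of joins with an acyclic complex, and on a two-coloring argument.
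\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a PL $m$-manifold, $m\geq4$, and let $K$ be a finite simplicial complex of dimension $\leq2$. Call a PL map $g:K\to M$ \emph{nodal} if it is one-to-one except for finitely many double points, the two preimages of each double point lie in open 2-simplices of $K$, and in some PL chart about each double point the two branches of $g$ are 2-planes meeting only at the origin. When $m=4$ these are just the general position maps.

\medskip
\noindent\textbf{Nonapproximation Theorem.} \textit{Let $M$ be a closed connected PL manifold of dimension $m\geq4$. There is a cell-like map $f:M\to Q$ onto an ANR with the following properties.}
\begin{itemize}
\item[(1)] \textit{$f$ is one-to-one over the complement of a compact 0-dimensional set $C\subset Q$.}
\item[(2)] \textit{Every map $K\to Q$ of a finite complex of dimension $\leq 2$ is arbitrarily closely approximable by maps $fg$, where $g:K\to M$ is nodal, $f$ is one-to-one on $g(K)$, and $fg(K^{(1)})$ misses $C$.}
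\item[(3)] \textit{There are disjoint PL 2-discs $D_1,D_2\subset M$, whose boundaries miss $f^{-1}(C)$, such that every singular disc in $Q$ bounded by $f|\partial D_1$ meets every singular disc in $Q$ bounded by $f|\partial D_2$.}
\end{itemize}
\textit{Consequently $f$ is not approximable by homeomorphisms, and $Q$ is not a manifold.}

\medskip
\noindent\textbf{Notes.}

(A). When $m=4$, property (2) says that maps of 2-complexes into $Q$ obey the same general position rules as maps into a 4-manifold. After an arbitrarily small move, a singular disc in $Q$ is locally one-to-one with finitely many double points, two discs meet in finitely many points, three discs have no common point, and an arc misses a disc. Every double point comes from a transverse double point in $M$. Since arcs can be moved off discs, $Q\times\mathbb R$ has the disjoint disc property \cite{Da1}, and so it is homeomorphic to $M\times\mathbb R$ by \cite{Ed}.

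(B). For $m\geq5$, general position for 2-discs is the disjoint disc property of Cannon \cite{Ca}. The Approximation Theorem of Edwards \cite{Ed} says that a cell-like map of an $m$-manifold onto an ANR with this property is approximable by homeomorphisms. The theorem above shows that this result is sharp in two directions. It does not extend to $m=4$ with ``disjoint'' read as ``in general position''. For $m\geq5$, it does not survive when ``disjoint'' is replaced by ``meeting in a finite set'', even if no three discs need meet.

(C). In dimension 3, Daverman and Repov\v s \cite{Da-Re} characterized manifolds among cell-like images of manifolds by general position properties for 2-discs which include a tameness condition. In dimension 4 there is the 1-LCC shrinking theorem of Bestvina, Daverman, Venema and Walsh \cite{BDVW}. The condition on three discs was studied by Garity \cite{Ga}. Decompositions in which certain pairs of discs are forced to meet go back to Bing's dogbone space and to Eaton's generalization of it \cite{Ea}. What is added here is that this can be done while keeping (2).

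(D). The theorem is a negative result, and it falls short of a recognition theorem for 4-manifolds. In particular, two stronger hypotheses are left undecided. One is that the approximations in (2) be tame in $Q$; ours are not claimed to be tame at points of $C$. The other is that discs which are disjoint in $M$ can be approximated by disjoint discs in $Q$; by (3), our example does not satisfy it.

\medskip
The following facts will be used. A finite-dimensional cell-like image of a closed manifold is an ANR. A cell-like map of compact ANRs is a homotopy equivalence over every open set, and maps of finite complexes into its target have arbitrarily close approximate lifts. (See \cite{La} and \cite{Da2}.) A cell-like map between closed $m$-manifolds is approximable by homeomorphisms, by \cite{Si} for $m\geq5$ and by \cite{Qu} for $m=4$. This last fact is needed only for the final assertion that $Q$ is not a manifold.

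\section{Extending maps into acyclic complexes}

This section supplies the wild part of the construction. A finite complex is \emph{acyclic} if it has the integral homology of a point. A map into such a complex may well fail to extend, because of the fundamental group. The next lemma says that the failure can be confined to a set with small components, and that several failures can be kept apart from each other.

\medskip
\noindent\textbf{Barrier Lemma.} \textit{Let $V$ be a compact PL $m$-manifold, let $P$ be a finite acyclic complex, and let $u_i:Z_i\to P$, $1\leq i\leq r$, be maps defined on closed subsets of $V$. Given $\delta>0$, there are pairwise disjoint compact polyhedra $S_i\subset V-Z_i$ such that for each $i$,}
\begin{itemize}
\item[(1)] \textit{$\dim S_i\leq m-2$, and each component of $S_i$ has diameter $<\delta$, and}
\item[(2)] \textit{$u_i$ extends over $V-S_i$.}
\end{itemize}

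\medskip
It comes from repeated use of the following lemma, whose proof is the argument of Dranishnikov's splitting theorem in extension theory \cite{Dr}. We write $Z^\circ$ for the interior of $Z$ relative to $V$.

\medskip
\noindent\textbf{Join Lemma.} \textit{Let $Z$ and $Z'$ be closed subsets of a compact metric space $V$. Let $u:Z\to P$ and $u':Z'\to P'$ be maps, where $P$ is a finite acyclic complex and $P'$ is any nonempty finite complex. Then $u$ and $u'$ extend over closed neighborhoods $Y$ of $Z$ and $Y'$ of $Z'$ such that $Y^\circ\cup (Y')^\circ=V$.}

\medskip
\noindent\textbf{\textit{Proof that Join Lemma $\Rightarrow$ Barrier Lemma.}}
We enlarge the domains of the $u_i$ finitely many times, keeping them closed. Begin by extending each $u_i$ over a closed neighborhood of $Z_i$. Next, for each pair $i\neq j$ in turn, apply the Join Lemma to the current extensions of $u_i$ and $u_j$. The interiors of their two domains then cover $V$, and this remains true under later enlargements.

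Now cover $V$ by finitely many closed sets of diameter $<\delta/4$. For each $i$, and for each disjoint pair $F,F'$ of members of this cover, apply the Join Lemma to the current extension of $u_i$ and to the map $F\cup F'\to\{0,1\}$ which is $0$ on $F$ and $1$ on $F'$.

Let $R_i$ be the complement of the interior of the final domain of $u_i$. The $R_i$ are pairwise disjoint compact sets, $R_i$ misses $Z_i$, and $u_i$ is defined on $V-R_i$. Each of the maps $F\cup F'\to\{0,1\}$ has been extended over a set containing $R_i$. Two points at distance $\geq\delta/2$ lie in disjoint members of the cover, so if they belong to $R_i$ they are distinguished by one of these maps. Hence $R_i$ is a finite disjoint union of compact sets of diameter $\leq\delta/2$.

It remains to replace $R_i$ by a polyhedron of codimension 2. Given a triangulation $T$ of $V$, let $N_i$ be the union of the simplices which meet $R_i$. Take $T$ so fine that the $N_i$ are pairwise disjoint, $N_i$ misses $Z_i$, and the components of $N_i$ have diameter $<\delta$. The simplices which miss $R_i$ form a subcomplex $A_i\supset Z_i$ on which $u_i$ is defined. Since $P$ is connected, $u_i|A_i$ extends over $A_i\cup T^{(1)}$.

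Let $S_i$ be the union of the simplices of the barycentric subdivision of $T$ which miss $A_i\cup T^{(1)}$. Then $S_i\subset N_i$. The vertices of $S_i$ are barycenters of simplices of dimension $\geq2$, so $\dim S_i\leq m-2$. Finally $V-S_i$ retracts onto $A_i\cup T^{(1)}$, and this gives the required extension. $\blacksquare$

\medskip
\noindent\textbf{\textit{Proof of the Join Lemma.}}
The join $P*P'$ is simply connected, because $P$ is connected and $P'$ is nonempty. It is acyclic because $P$ is. So it is a contractible finite complex, and hence an absolute retract.

Extend $u$ and $u'$ over open neighborhoods $O$ of $Z$ and $O'$ of $Z'$. Choose $\lambda,\lambda':V\to[0,1]$, supported in $O$ and $O'$, with $\lambda=1$ on $Z$ and $\lambda'=1$ on $Z'$. The formula
\[
w=\frac{\lambda}{\lambda+\lambda'}\,u+\frac{\lambda'}{\lambda+\lambda'}\,u'
\]
defines a map $Z\cup Z'\to P*P'$. Extend it over $V$, and let $t:V\to[0,1]$ be the weight which the extension gives to $P$. Then $t\geq1/2$ on $Z$ and $t\leq1/2$ on $Z'$. Put $Y=\{t\geq1/3\}$ and $Y'=\{t\leq2/3\}$. The $P$-coordinate of $w$ extends $u$ over $Y$, and the $P'$-coordinate extends $u'$ over $Y'$. $\blacksquare$

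\section{Splitting a manifold along a nodal map}

Here we carry out one stage of the construction. Throughout, $g:K\to M$ is a nodal map, $L=g(K)$, and $V$ is a compact connected PL $m$-manifold in $M$.

A \emph{sheet} of $g$ in $V$ is a component of $g^{-1}(\Int V)-K^{(1)}$. There are finitely many sheets, and each is a connected surface without boundary. Two sheets \emph{cross} if their images meet. We say that $g$ is \emph{interlocked} in $V$ if it has at least two sheets in $V$, and any two of them cross. A \emph{coloring} of a collection assigns to each member one of two colors, red or blue.

\medskip
\noindent\textbf{Splitting Lemma.} \textit{Suppose $g$ is interlocked in $V$. Let $u:\partial V\to P$ be a map into a finite acyclic complex, and let $\epsilon>0$. Then there is a finite collection $\mathscr W$ of disjoint compact connected PL $m$-manifolds in $\Int V$ such that}
\begin{itemize}
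\item[(1)] \textit{each $W\in\mathscr W$ is null-homotopic in $V$,}
\item[(2)] \textit{for each $W\in\mathscr W$, the map $g$ is interlocked in $W$, the set $W\cap L$ has diameter $<\epsilon$, and $W$ misses $g(K^{(1)})$, and}
\item[(3)] \textit{for every coloring of $\mathscr W$ there is a color such that $u$ extends over the complement in $V$ of the interiors of the members of that color.}
\end{itemize}

\medskip
\noindent\textbf{Note.} The members of $\mathscr W$ are not small. Only their intersections with $L$ are. Each member will be a neighborhood of one double point together with many small pieces of barriers, which are attached to it by arcs. Attaching a whole barrier to a single piece is a device from the ghastly example of Daverman and Walsh \cite{Da-Wa}.

\medskip
\noindent\textbf{\textit{Proof.}}
Let $\sigma_1,\dots,\sigma_s$ be the sheets of $g$ in $V$. For each pair $i\neq j$ choose a double point $p_{ij}=p_{ji}$ at which $\sigma_i$ and $\sigma_j$ cross, and let $X$ be the set of these points. Call a subset $E\subset X$ \emph{spanning} if the image of every sheet contains a point of $E$.

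For every coloring of $X$, the points of one color form a spanning set. Indeed, if the red points miss $g(\sigma_i)$, then all the points $p_{ij}$ with $j\neq i$ are blue, and these points already span.

Choose $\delta<\epsilon$ so small that distinct points of $X$ are more than $3\delta$ apart, and every subset of $V$ of diameter $<3\delta$ is null-homotopic in $V$. For $p\in X$, let $d_p$ be the union of two small PL discs, one about each preimage of $p$, lying in the corresponding sheets. Take all these discs to be disjoint, to contain no preimage of any other double point, and to be so small that $\Delta_p=g(d_p)$ has diameter $<\delta$. For each spanning set $E$ put
\[
K_E=g^{-1}(V)-\bigcup_{p\in E}\Int d_p,\qquad Z_E=\partial V\cup g(K_E).
\]

We claim that $u$ extends over $Z_E$. Subdivide $K$ so that $g^{-1}(V)$, $g^{-1}(\partial V)$ and the $d_p$ are subcomplexes, and the preimages of all double points are vertices. A triangle of $g^{-1}(V)$ which is not in $g^{-1}(\partial V)$ has its interior in a sheet. An edge whose interior lies in a sheet is a face of exactly two triangles, and any two triangles of one sheet are joined by a chain of triangles meeting along such edges. Since $E$ is spanning, a disc has been removed from every sheet. Working outward from these discs, we can collapse all the remaining triangles of the sheets, each through a free edge.

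Thus $K_E$ retracts onto a subcomplex $K'_E$ which contains all the vertices of $K_E$, and which is the union of $g^{-1}(\partial V)$ and a graph. Map $K'_E$ into $P$ by $ug$ on $g^{-1}(\partial V)$, by sending all other vertices to one point, and by arbitrary paths on the remaining edges. Compose this map with the retraction. The result takes equal values at any two points which $g$ identifies, so it passes to $g(K_E)$. This proves the claim.

Apply the Barrier Lemma to the extensions $Z_E\to P$, one for each spanning set $E$. We obtain pairwise disjoint compact polyhedra $S_E\subset\Int V$, of dimension $\leq m-2$ and with components of diameter $<\delta$, such that $u$ extends over $V-S_E$ and
\[
S_E\cap L\subset\bigcup_{p\in E}\Delta_p .
\]
Let $Y$ be the union of all the $S_E$ and all the $\Delta_p$. By the choice of $\delta$, no component of an $S_E$ meets two of the $\Delta_p$. So a component of $Y$ is of one of two kinds.
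\begin{itemize}
\item It may consist of one $\Delta_p$ together with the components of the $S_E$ which meet it. In that case $p\in E$ for each $E$ involved, and we assign the component to $p$.
\item It may be a component of a single $S_E$ which misses $L$. We then assign it to any one point of $E$.
\end{itemize}
Components of either kind have diameter $<3\delta$. Let $Y_p$ be the union of the components assigned to $p$. Then $Y_p\cap L=\Delta_p$, and
\begin{equation}
S_E\subset\bigcup_{p\in E}Y_p\quad\text{for every spanning set }E.\tag{$*$}
\end{equation}

For each $p$, join every component of the second kind in $Y_p$ to $\Delta_p$ by one PL arc in $\Int V$. Since $\dim(Y\cup L)\leq m-2$, general position lets us choose all these arcs to be disjoint, with interiors missing $Y\cup L$. Let $Y_p^+$ be the union of $Y_p$ and its arcs. The $Y_p^+$ are disjoint connected polyhedra, and $Y_p^+\cap L=\Delta_p$.

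Each component of $Y_p$ is null-homotopic in $V$, and these homotopies extend over the arcs. At the end of the extended homotopy, the map of $Y_p^+$ into $V$ factors through the tree obtained by collapsing each component of $Y_p$ to a point. Hence $Y_p^+$ is null-homotopic in $V$.

Take a fine triangulation of $M$ in which $L$ and all the $Y_p^+$ are subcomplexes. Let $W_p$ be the second derived neighborhood of $Y_p^+$, and let $\mathscr W=\{W_p\mid p\in X\}$. Property (1) holds because $W_p$ collapses to $Y_p^+$. The set $W_p\cap L$ is a small regular neighborhood of $\Delta_p$ in $L$. So it has diameter $<\epsilon$ and misses $g(K^{(1)})$, and $g$ has exactly two sheets in $W_p$, which cross at $p$. This is (2).

Finally, a coloring of $\mathscr W$ is a coloring of $X$. The points of one color form a spanning set $E$, and $u$ extends over $V-S_E$. By $(*)$, $S_E$ lies in the interiors of the members of $\mathscr W$ of that color. This is (3). $\blacksquare$

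\medskip
The hypothesis of interlocking is easily arranged, by the finger moves of Casson \cite{Cas}.

\medskip
\noindent\textbf{Finger Lemma.} \textit{Let $\mathscr V$ be a finite collection of disjoint compact connected PL $m$-manifolds in $M$, in each of which $g$ is interlocked. Let $h:J\to M$ be a map of a finite complex of dimension $\leq2$, and let $\epsilon>0$. Then $g$ extends to a nodal map $g':K\sqcup J\to M$ such that}
\begin{itemize}
\item[(1)] \textit{$g'$ is interlocked in each member of $\mathscr V$, and}
\item[(2)] \textit{for each $x\in J$, either $\dist(g'(x),h(x))<\epsilon$, or there is a $V\in\mathscr V$ with $g'(x)\in V$ and $\dist(h(x),V)<\epsilon$.}
\end{itemize}

\medskip
\noindent\textbf{\textit{Proof.}}
By general position, $g$ extends to a nodal map $g'$ which is $\epsilon$-close to $h$ on $J$. Suppose two sheets $\sigma$ and $\tau$ of $g'$ in some $V\in\mathscr V$ do not cross. At least one of them, say $\sigma$, lies in $J$.

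Choose points of $g'(\sigma)$ and $g'(\tau)$ which are not double points, and near which these images are flat. Join them by a PL arc in $\Int V$ whose interior misses the image of $g'$. Push a small disc of $\sigma$ along the arc and through $g'(\tau)$. (If $m>4$, perform the move in a flat 4-ball which contains the arc and small discs of the two sheets about its ends.) This creates two new double points between $\sigma$ and $\tau$, and the map remains nodal.

The move takes place in $\Int V$, so the sheets are unchanged as subsets of the domain. No old double point is disturbed, and $g'|K$ is not altered. After finitely many such moves (1) holds. Each point which has been moved has stayed within one member of $\mathscr V$, so (2) holds as well. $\blacksquare$

\section{Proof of the Nonapproximation Theorem}

The input is the two lemmas of \S3, together with one finite acyclic complex $P$ which is not simply connected. For instance, $P$ can be the Poincar\'e homology sphere with an open 3-simplex removed.

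Choose disjoint PL 2-discs $D_1,D_2\subset M$, and disjoint regular neighborhoods $T_1,T_2$ of their boundaries. Let $V_0$ be the closure of $M-(T_1\cup T_2)$. It is a compact connected PL $m$-manifold. Fix a map
\[
u_0:T_1\cup T_2\to P
\]
whose restriction to each of $\partial D_1$ and $\partial D_2$ is an essential loop.

Up to isomorphism there are countably many finite complexes of dimension $\leq2$, and the space of maps of each into $M$ is separable. So there is a sequence of maps $h_k:J_k\to M$, $k\geq1$, such that every map of such a complex into $M$ is the limit of a subsequence.

The proof has three steps. The first builds the decomposition, the second establishes general position, and the third shows that the two discs cannot be separated.

\medskip
\noindent\textbf{Step I.} We construct finite collections $\mathscr V_k$ of disjoint compact connected PL $m$-manifolds in $V_0$, and nodal maps $g_k:K_k\to M$, for $k\geq0$. They are to satisfy the following conditions.
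\begin{itemize}
\item[$(i)$] $g_k$ is interlocked in each member of $\mathscr V_k$.
\item[$(ii)$] For every coloring of $\mathscr V_k$ there is a color such that $u_0$ extends over the complement in $M$ of the interiors of the members of that color.
\end{itemize}
For $k\geq1$ we require in addition:
\begin{itemize}
\item[$(iii)$] Each member of $\mathscr V_k$ lies in the interior of a member of $\mathscr V_{k-1}$, and is null-homotopic in that member.
\item[$(iv)$] $K_k=K_{k-1}\sqcup J_k$, and $g_k$ extends $g_{k-1}$. For each $x\in J_k$, either $\dist(g_k(x),h_k(x))<1/k$, or there is a $V\in\mathscr V_{k-1}$ with $g_k(x)\in V$ and $\dist(h_k(x),V)<1/k$.
\item[$(v)$] Each member of $\mathscr V_k$ meets $g_k(K_k)$ in a set of diameter $<1/k$, and misses $g_k(K_k^{(1)})$.
\end{itemize}

Let $\mathscr V_0=\{V_0\}$, and let $g_0$ be a nodal map of two disjoint triangles into $\Int V_0$ with one double point between them. Then $(i)$ holds, and $(ii)$ holds with the color of $V_0$.

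Suppose stage $k-1$ is complete. The Finger Lemma, with $h=h_k$ and $\epsilon=1/k$, gives a nodal map $g_k$ which satisfies $(iv)$ and is interlocked in each member of $\mathscr V_{k-1}$. For each coloring $\chi$ of $\mathscr V_{k-1}$, fix a color $c(\chi)$ and an extension $u_\chi$ of $u_0$ as in $(ii)$. Each $u_\chi$ is defined on the boundary of every $V\in\mathscr V_{k-1}$. So we have maps
\[
u_V=(u_\chi|\partial V)_\chi:\ \partial V\longrightarrow\prod_\chi P ,
\]
whose target is again a finite acyclic complex. For each $V\in\mathscr V_{k-1}$, apply the Splitting Lemma to $g_k$, $u_V$ and $\epsilon=1/k$, obtaining a collection $\mathscr W_V$. Let $\mathscr V_k$ be the union of these collections. Conditions $(i)$, $(iii)$ and $(v)$ are then immediate.

To verify $(ii)$, let a coloring of $\mathscr V_k$ be given. For each $V\in\mathscr V_{k-1}$, the Splitting Lemma provides a color $\chi(V)$ such that $u_V$ extends over $V$ minus the interiors of the members of $\mathscr W_V$ of color $\chi(V)$. This defines a coloring $\chi$ of $\mathscr V_{k-1}$. Let $c=c(\chi)$.

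The map $u_\chi$ is defined everywhere except on the interiors of those $V$ with $\chi(V)=c$. On the boundary of such a $V$ it is one of the coordinates of $u_V$. So it extends over $V$ minus the interiors of the members of $\mathscr W_V$ of color $c$. Putting these extensions together gives $(ii)$, with the color $c$. This completes the induction.

Now let $N=\bigcap_k\bigcup\mathscr V_k$. The components of this compact set are the intersections of the nested sequences $V_0\supset V_1\supset\cdots$ with $V_k\in\mathscr V_k$. By $(iii)$ they are cell-like. Together with the points of $M-N$ they form an upper semicontinuous decomposition of $M$. Let $f:M\to Q$ be the quotient map, and let $C=f(N)$.

The set $C$ is compact and 0-dimensional, and $f$ maps $M-N$ homeomorphically onto $Q-C$. Hence $Q$ is finite-dimensional, and therefore an ANR. This proves assertion (1).

We record one further fact. Let $\mu_k$ be the largest diameter of a set $f(V)$ with $V\in\mathscr V_k$. Then $\mu_k\to0$. Otherwise, by K\"onig's lemma, there would be a nested sequence $V_k\in\mathscr V_k$ whose images have diameters bounded away from $0$. This is impossible, because $\bigcap f(V_k)=f(\bigcap V_k)$ is a point.

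\medskip
\noindent\textbf{Step II.} We prove assertion (2). Fix $k$. For every $j\geq\max(k,1)$, each component of $N$ lies in a member of $\mathscr V_j$, and $g_k(K_k)\subset g_j(K_j)$. By $(v)$, the component meets $g_k(K_k)$ in a set of diameter $<1/j$. Since $j$ is arbitrary, it meets $g_k(K_k)$ in at most one point. Thus $f$ is one-to-one on $g_k(K_k)$. By $(v)$ again, $fg_k(K_k^{(1)})$ misses $C$.

Let $\phi:K\to Q$ be a map of a finite complex of dimension $\leq2$, and let $\epsilon>0$. Choose an approximate lift $h:K\to M$ with $\dist(fh,\phi)<\epsilon/3$. There are arbitrarily large $k$ for which $J_k=K$ and $\dist(fh_k,fh)<\epsilon/3$. By $(iv)$,
\[
\dist(fg_k|J_k,\;fh_k)\leq\omega(1/k)+\mu_{k-1},
\]
where $\omega$ is the modulus of continuity of $f$. The right side is less than $\epsilon/3$ for large $k$. The nodal map $g=g_k|J_k$ then has all the properties required in (2).

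\medskip
\noindent\textbf{Step III.} We prove assertion (3). The circles $\partial D_i$ lie outside $V_0$, so they miss $N=f^{-1}(C)$. Suppose that $f|\partial D_1$ and $f|\partial D_2$ bound singular discs in $Q$ with disjoint images. Let $U_1$ and $U_2$ be open neighborhoods of these images, with disjoint closures. Since $f$ is a homotopy equivalence over $U_i$, the loop $\partial D_i$ is null-homotopic in $f^{-1}(U_i)$.

Choose $k$ with $\mu_k<\dist(U_1,U_2)$. Color a member of $\mathscr V_k$ red if it misses $f^{-1}(U_1)$, and blue otherwise. Then every blue member misses $f^{-1}(U_2)$. By $(ii)$, $u_0$ extends either over the complement of the interiors of the red members, or over the complement of the interiors of the blue members.

In the first case the extension is defined on $f^{-1}(U_1)$, so $u_0|\partial D_1$ is null-homotopic in $P$. In the second case it is defined on $f^{-1}(U_2)$, so $u_0|\partial D_2$ is null-homotopic in $P$. Either conclusion contradicts the choice of $u_0$. This proves (3).

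Finally, suppose that $f$ were approximable by homeomorphisms. Since the $\partial D_i$ miss $N$, we have
\[
f(\partial D_1)\cap f(D_2)=\emptyset=f(D_1)\cap f(\partial D_2).
\]
Let $\theta:M\to Q$ be a homeomorphism close to $f$. As $Q$ is an ANR, $\theta|\partial D_i$ is joined to $f|\partial D_i$ by a small homotopy. Attach this homotopy to $\theta|D_i$, obtaining a singular disc bounded by $f|\partial D_i$. The sets $\theta(D_1)$ and $\theta(D_2)$ are disjoint. If $\theta$ is close enough to $f$, the displayed equalities show that each homotopy misses the whole of the other singular disc. So the two singular discs are disjoint, contrary to (3).

Thus $f$ is not approximable by homeomorphisms. By the theorems of Siebenmann and Quinn quoted in \S1, $Q$ is not a manifold. $\blacksquare$

\end{document}
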